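\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\mbA}{\mathbf{A}}
\newcommand{\mbB}{\mathbf{B}}

\title[Short Proofs for Sparse Paving Matroids]{Short Proofs of the
  Basis-Exchange Properties of Sparse Paving Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin proved that sparse paving matroids satisfy five basis-exchange
  conjectures, due to Farber, to White, to Kajitani, Ueno, and Miyano,
  and to Gabow.  We give a short proof of all five statements.  Two
  lemmas about a pair of bases yield the three connectivity results,
  and one lemma about four consecutive elements of a cycle yields the
  two results on cyclic orders.
\end{abstract}

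\maketitle

\section{Introduction}\label{sec:intro}

A matroid of rank $r$ is \emph{sparse paving} if all of its dependent
$r$-sets are circuit-hyperplanes.  Almost all matroids are expected to
be of this kind~\cite{asy}.  J.~Bonin~\cite{bonin} showed that these
matroids satisfy the five conjectures below, and our aim is to give a
simpler proof of that result.

Beyond the definitions, we need only the symmetric exchange property
of R.~Brualdi~\cite{brualdi}: if $B$ and $C$ are bases of a matroid
and $y\in B-C$, then there is an $x\in C-B$ for which $B-y+x$ and
$C-x+y$ are both bases.  Replacing $B$ and $C$ by two such bases is an
\emph{exchange} of $y$ and $x$.

The \emph{basis pair graph} $G(M)$ has a vertex for each ordered
partition $(A_1,A_2,A_3)$ of $E(M)$ in which $A_1$ and $A_2$ are bases
(parts may be empty).  An edge joins two vertices when they differ by
swapping two elements that lie in different parts.
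M.~Farber~\cite{farber} proposed the following statement, which is
true for graphic, cographic, and transversal
matroids~\cite{farber,frs}.

\begin{conj}\label{conj:farber}
  For every matroid $M$, the graph $G(M)$ is connected.
\end{conj}

The next two statements come from N.~White~\cite{white}.  Let $k\geq
2$ and let $S$ be a multiset of $k\,r(M)$ elements of $E(M)$.  The
graph $G_M(S)$ has as vertices the multisets of $k$ bases with
multiset union $S$, and its edges correspond to exchanges between two
of the $k$ bases.  Using ordered $k$-tuples of bases instead gives the
graph $G'_M(S)$.

\begin{conj}\label{conj:white}
  Every graph $G_M(S)$ is connected.
\end{conj}

\begin{conj}\label{conj:white2}
  Every graph $G'_M(S)$ is connected.
\end{conj}

A binary matroid found by M.~Larson~\cite{larson} shows that these
three conjectures fail in general.  For sparse paving matroids, there
are now several routes to White's statements besides Bonin's.  K.~Han,
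M.~Micha{\l}ek, and J.~Weigert~\cite{hmw} reduce
Conjecture~\ref{conj:white} to uniform matroids by showing, through an
analysis of many local configurations, that a sequence of exchanges
can be rerouted around a deleted basis.  Y.-C.~Yu and
C.~H.~Yuen~\cite{yy} extend that method to prove
Conjecture~\ref{conj:white2} for paving matroids.  For the larger
class of split matroids, K.~B\'erczi and T.~Schwarcz~\cite{bs} settled
the case $k=2$, and all $k$ are treated by Y.~Bai and
S.~Zhang~\cite{bz} and by E.~Ercan~\cite{ercan}.  Our argument is
specific to sparse paving matroids.  In return, it needs no rerouting
of paths, no matroid partition theorem, and no separate treatment of
$k=2$.

The remaining conjectures concern cycles, that is, cyclic orders.  An
\emph{$r$-interval} of a cycle is a set of $r$ consecutive elements.
The first is due to Y.~Kajitani, S.~Ueno, and H.~Miyano~\cite{kum}.

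\begin{conj}\label{conj:co}
  Let $M$ have rank $r$.  There is a cycle on $E(M)$ whose
  $r$-intervals are all bases if and only if
  \begin{equation}\label{eq:dense}
    r\,|A|\leq r(A)\,|E(M)| \quad\text{for every nonempty }
    A\subseteq E(M).
  \end{equation}
\end{conj}

J.~van den Heuvel and S.~Thomass\'e~\cite{ht} proved this when $r$ and
$|E(M)|$ are coprime, and S.~McGuinness~\cite{mcg} proved it for
paving matroids.  The last conjecture goes back to
H.~Gabow~\cite{gabow}; it is now known for split matroids~\cite{bs}.

\begin{conj}\label{conj:gabow}
  Any two disjoint bases $B_1$ and $B_2$ of a rank-$r$ matroid are
  intervals of a cycle on $B_1\cup B_2$ whose $r$-intervals are all
  bases.
\end{conj}

In Section~\ref{sec:proofs} we prove Conjecture~\ref{conj:white2} for
sparse paving matroids directly and deduce
Conjectures~\ref{conj:farber} and~\ref{conj:white};
in~\cite{bonin}, those two are proved separately and then combined.
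We then derive Conjectures~\ref{conj:co} and~\ref{conj:gabow} from a
single lemma.  Several ingredients come from~\cite{bonin}, and we
identify them as we go.  We do not revisit the bounds on the number of
cyclic flats in that paper, which are independent of its exchange
results.

We use the terminology of J.~Oxley~\cite{ox}, write $X+x$ for
$X\cup\{x\}$, and count a graph with no vertices as connected.

\section{Proofs of the Five Conjectures for Sparse Paving
  Matroids}\label{sec:proofs}

Throughout, $M$ is a sparse paving matroid of rank $r$ on $n$
elements.  A \emph{nonbasis} is an $r$-subset of $E(M)$ that is not a
basis.  Two sets $X$ and $Y$ of the same size are \emph{adjacent} if
$|X-Y|=1$.  Sparse paving enters only through the following standard
fact.

\begin{lemma}\label{lem:adj}
  Every set adjacent to a nonbasis is a basis.  Hence a family of
  pairwise adjacent $r$-sets contains at most one nonbasis.
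\end{lemma}

\begin{proof}
  Let $H$ be a nonbasis, $y\in H$, and $x\notin H$.  As $H$ is a
  circuit and a flat, $H-y$ is independent and has closure $H$.  Thus
  $H-y+x$ is independent.
\end{proof}

The next two lemmas show how one preparatory exchange removes an
obstruction.

\begin{lemma}\label{lem:two}
  Let $B$ and $C$ be bases, let $p\in C-B$, and let $q_1,q_2$ be
  distinct elements of $B-C$.  With at most two exchanges between
  these bases, we can move $p$ into $B$ while removing from $B$ only
  elements of $\{q_1,q_2\}$.
\end{lemma}

\begin{proof}
  Suppose that $p$ can be exchanged with neither $q_1$ nor $q_2$.  At
  most one of the two sets $B-q_i+p$ is a nonbasis, and likewise for
  the two sets $C-p+q_i$.  So, after relabeling, $B-q_1+p$ and
  $C-p+q_2$ are nonbases.  Use the symmetric exchange property to
  exchange $q_1$ with some $z\in C-B$; necessarily $z\ne p$.  We can
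  now exchange $q_2$ and $p$, since the resulting sets
  \begin{equation*}
    (B-q_1+p)-q_2+z \qquad\text{and}\qquad (C-p+q_2)-z+q_1
  \end{equation*}
  are adjacent to nonbases.
\end{proof}

\begin{lemma}\label{lem:free}
  Let $B$ and $C$ be bases, $a\in B$, and $b\notin B$.  Suppose that
  $H=B-a+b$ is a nonbasis and $|C-H|\geq 2$.  Then some exchange
  between $B$ and $C$ moves neither $a$ nor $b$.  If it turns $B$ into
  $B'$, then $B'-a+b$ is a basis.
\end{lemma}

\begin{proof}
  The last assertion holds since $B'-a+b$ is adjacent to $H$.  For the
  first, note that $B$ and $H$ agree outside $\{a,b\}$ and that
  $|H-C|=|C-H|\geq 2$.

  If $b\notin C$, pick $y\in H-C$ with $y\ne b$, and exchange $y$ with
  some $x\in C-B$.  Neither $x$ nor $y$ is in $\{a,b\}$.

  If $b\in C$, fix $x\in C-H$ with $x\ne a$, and let $y$ range over
  $H-C$.  Again neither $x$ nor $y$ is in $\{a,b\}$.  At most one $y$
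  makes $B-y+x$ a nonbasis.  At most one $y$ makes $C-x+y$ a nonbasis,
  and none does if $|H-C|=2$, since $C-x+y$ is then adjacent to $H$.
  So some $y$ makes both sets bases.
\end{proof}

We can now treat Conjecture~\ref{conj:white2}.

\begin{thm}\label{thm:white2}
  Any two $k$-tuples $\mbA=(A_1,\ldots,A_k)$ and
  $\mbB=(B_1,\ldots,B_k)$ of bases of $M$ with the same multiset union
  $S$ are joined by a sequence of at most $2r(k-1)$ exchanges.  In
  particular, $G'_M(S)$ is connected.
\end{thm}

\begin{proof}
  We show that if $A_1\ne B_1$, then at most two exchanges, made in
  one of the tuples, increase $|A_1\cap B_1|$.  Thus at most $2r$
  exchanges make the first entries equal.  Since exchanges are
  reversible, the theorem follows by induction on $k$, the case $k=1$
  being trivial.

  Let $U=A_1-B_1$ and $V=B_1-A_1$, and set $d=|U|=|V|\geq 1$.  By
  interchanging $\mbA$ and $\mbB$ if necessary, we may assume that the
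  total multiplicity of $U$ in $S$ is at least that of $V$.  Since
  $B_1$ contains $V$ and misses $U$, another entry of $\mbB$, say
  $B_2$, has $|B_2\cap U|>|B_2\cap V|$.  So the sets
  \begin{equation*}
    P=U\cap B_2\subseteq B_2-B_1 \qquad\text{and}\qquad
    Q=V-B_2\subseteq B_1-B_2
  \end{equation*}
  satisfy $|P|+|Q|>d$; in particular, both are nonempty.

  If $|Q|\geq 2$, then Lemma~\ref{lem:two}, with $(B,C)=(B_1,B_2)$,
  lets $B_1$ gain an element of $P$ while losing only elements of $Q$.
  If $|P|\geq 2$, then the same lemma, with $(B,C)=(B_2,B_1)$, lets
  $B_1$ lose an element of $Q$ while gaining only elements of $P$.
  Either way $|A_1\cap B_1|$ increases, since $A_1$ contains $P$ and
  misses $Q$.

  Otherwise $P=\{a\}$, $Q=\{b\}$, and $d=1$, so $B_1-b+a$ is the basis
  $A_1$.  Exchanging $a$ and $b$ between $B_2$ and $B_1$ finishes the
  proof unless $H=B_2-a+b$ is a nonbasis, so assume that it is.  Then
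  every $A_j$ has an element outside $H$.  Also $|A_1-H|=|B_1-H|+1$,
  since $a\notin H$ and $b\in H$.  Counting the elements of $S$
  outside $H$ gives
  \begin{equation*}
    \sum_{j=2}^k|B_j-H| \;=\; 1+\sum_{j=2}^k|A_j-H| \;\geq\; k.
  \end{equation*}
  As $|B_2-H|=1$, there is a $j\geq 3$ with $|B_j-H|\geq 2$.  By
  Lemma~\ref{lem:free}, after one exchange between $B_2$ and $B_j$ we
  can exchange $a$ and $b$ between the first two entries.  This turns
  $B_1$ into $A_1$.
\end{proof}

The induction and the choice of $B_2$ follow Bonin's proof of
Conjecture~\ref{conj:white}, whose cases also contain instances of the
detours in Lemmas~\ref{lem:two} and~\ref{lem:free}.  That proof
reorders the bases to make $A_1$ and $B_1$ a closest pair, and it uses
this choice to find auxiliary elements case by case.  Obtaining $z$ in
Lemma~\ref{lem:two} from the symmetric exchange property merges his
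five cases with $d\geq 2$.  It also makes reordering unnecessary,
which is why we get the result for tuples at once.  Counts like the
one for $d=1$ appear in~\cite{bonin} and
in~\cite[Section~3]{ercan}.

Conjectures~\ref{conj:farber} and~\ref{conj:white} follow.  For the
first, we iterate the final step of Bonin's proof.

\begin{cor}\label{cor:farber}
  The graphs $G(M)$ and $G_M(S)$ are connected.
\end{cor}

\begin{proof}
  For $G_M(S)$, forget the order in Theorem~\ref{thm:white2}.

  We join vertices $(A_1,A_2,A_3)$ and $(B_1,B_2,B_3)$ of $G(M)$ by
  induction on $|A_3-B_3|$.  If $A_3=B_3$, use
  Theorem~\ref{thm:white2} with $k=2$.  Otherwise take $b\in A_3-B_3$
  and $a\in B_3-A_3$, say with $a\in A_1$.  Swapping $a$ and $b$
  reduces $|A_3-B_3|$, and this swap is allowed unless $H=A_1-a+b$ is
  a nonbasis.  In that case $r\geq 2$, since $b$ lies in $B_1\cup B_2$
  and so is not a loop.  Thus $|A_2-H|=r\geq 2$, and by
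  Lemma~\ref{lem:free} the swap is allowed after one exchange between
  $A_1$ and $A_2$.
\end{proof}

For the two conjectures on cycles we need one more lemma.  A set
\emph{cuts} $W$ if it contains some, but not all, elements of $W$.

\begin{lemma}\label{lem:four}
  Assume $3\leq r\leq n-3$, and let $W$ be a $4$-interval of a cycle
  on $E(M)$.  The elements of $W$ can be permuted among their four
  places so that every $r$-interval that cuts $W$ is a basis.
\end{lemma}

\begin{proof}
  Write the cycle as $(w_1,w_2,w_3,w_4,e_1,\ldots,e_{n-4})$, where the
  order of the elements $w_i$ of $W$ is to be chosen.  For
  $i\in\{1,2,3\}$, let $L_i$ consist of the last $r-i$ terms of
  $e_1,\ldots,e_{n-4}$, and let $R_i$ consist of the first $r-4+i$
  terms; by hypothesis, these numbers lie between $0$ and $n-4$.  The
  $r$-intervals that cut $W$ are
  \begin{equation*}
    X_i=L_i\cup\{w_1,\ldots,w_i\} \quad\text{and}\quad
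    Y_i=\{w_{i+1},\ldots,w_4\}\cup R_i \qquad (i=1,2,3).
  \end{equation*}

  The sets $X_1$ and $Y_1$ depend only on $w_1$, and by
  Lemma~\ref{lem:adj} each is a nonbasis for at most one choice of
  $w_1$.  So the set $F$ of choices of $w_1$ that make both of them
  bases has at least two elements.  So does the set $F'$ of choices of
  $w_4$ that make $X_3$ and $Y_3$ bases.

  The sets $X_2$ and $Y_2$ depend only on the pair $\{w_1,w_2\}$.
  There are three partitions of $W$ into two pairs, and pairs from
  different partitions are adjacent.  Thus the pairs that make $X_2$ a
  nonbasis all come from one partition, and likewise for $Y_2$.  This
  leaves a partition $\{a,b\},\{c,d\}$ such that $X_2$ and $Y_2$ are
  bases whichever of its parts is placed first.

  If an element of $F$ and an element of $F'$ lie in different parts,
  take them as $w_1$ and $w_4$ and keep each part together; all six
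  sets are then bases.  Otherwise we may assume $F=F'=\{a,b\}$.  Of
  the two failing choices $w_1=c$ and $w_1=d$, at most one makes $X_1$
  a nonbasis, so one of them, say $d$, makes $Y_1$ a nonbasis.  That
  is, $H=\{a,b,c\}\cup R_1$ is a nonbasis.  Now consider the orders
  \begin{equation*}
    (a,d,c,b) \qquad\text{and}\qquad (b,d,c,a).
  \end{equation*}
  In both, $w_1\in F$, $w_4\in F'$, and $Y_2$ is adjacent to $H$.  The
  two sets $X_2$ are adjacent to each other, so one of the two orders
  makes all six sets bases.
\end{proof}

Permuting $W$ does not change the intervals that do not cut $W$.
Therefore, if some $r$-interval that cuts $W$ is a nonbasis, then
Lemma~\ref{lem:four} lowers the number of nonbases among the
$r$-intervals.

The idea of permuting four consecutive elements is Bonin's.  He first
finds, by averaging, a cycle in which at most one $r$-interval is a
nonbasis, and then tests six rearrangements in turn.  McGuinness
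\cite{mcg} also orders a block of elements subject to conditions on
its initial and final segments.  Since Lemma~\ref{lem:four} applies to
every cycle, no averaging is needed, and the same lemma serves for
both of the remaining conjectures.

\begin{thm}\label{thm:co}
  Some cycle on $E(M)$ has only bases as $r$-intervals if and only if
  $M$ satisfies \eqref{eq:dense}.
\end{thm}

\begin{proof}
  In such a cycle, each element lies in $r$ of the $n$ intervals
  (counted by starting place), and each interval has at most $r(A)$
  elements of $A$.  This gives \eqref{eq:dense}.

  Conversely, assume \eqref{eq:dense}.  If $M$ has no nonbasis, any
  cycle will do.  Otherwise, taking $A$ to be a nonbasis gives
  $r^2\leq (r-1)n$, so $2\leq r\leq n-2$.

  If $3\leq r\leq n-3$, take a cycle with the fewest nonbases among
  its $r$-intervals.  Every $r$-interval cuts some $4$-interval, so by
  Lemma~\ref{lem:four} none is a nonbasis.

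  If $r=2$, the nonbases are disjoint pairs by Lemma~\ref{lem:adj}; if
  $r=n-2$, their complements are.  Put the $i$-th pair in places $i$
  and $i+\lfloor n/2\rfloor$, and fill the other places arbitrarily.
  Since $n\geq 4$, none of these pairs is an interval, and hence none
  of their complements is.
\end{proof}

We finish with Conjecture~\ref{conj:gabow}.

\begin{thm}\label{thm:gabow}
  Any disjoint bases $B_1$ and $B_2$ of $M$ are intervals of a cycle
  on $B_1\cup B_2$ that has only bases as $r$-intervals.
\end{thm}

\begin{proof}
  The restriction of $M$ to $B_1\cup B_2$ is sparse paving, so we may
  assume $n=2r$.

  Let $r\geq 4$.  Among the cycles that list $B_1$ and then $B_2$,
  take one with the fewest nonbases among its $r$-intervals.  An
  $r$-interval that is a nonbasis is neither $B_1$ nor $B_2$, so it
  cuts $B_1$, and hence it cuts some $4$-interval $W\subseteq B_1$.
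  Permuting $W$ keeps $B_1$ and $B_2$ as intervals, so
  Lemma~\ref{lem:four} shows that there is no such nonbasis.

  The case $r\leq 1$ is trivial, so let $r\in\{2,3\}$.  The
  exchangeable pairs form a bipartite graph between $B_1$ and $B_2$
  that, by the symmetric exchange property, has no isolated vertex.
  Both sides have at least two vertices, so this graph is not a star,
  and it therefore has disjoint edges $bc$ and $b'c'$, with $b,b'\in
  B_1$.  List $B_1$ with $b$ first and $b'$ last, and then $B_2$ with
  $c$ first and $c'$ last.  As $r\leq 3$, every other $r$-interval is
  a shift of $B_1$ or $B_2$ by one place, so it is one of the bases
  \begin{equation*}
    B_1-b+c,\quad B_2-c+b,\quad B_1-b'+c',\quad B_2-c'+b'. \qedhere
  \end{equation*}
\end{proof}

\end{document}
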